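# A short proof of the Kleptsyn–Volk theorem on nonlinear random walks on an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleptsyn and Volk proved that a generic step skew product with interval fibres over a Markov shift has finitely many alternating attractors and repellers, each a bony graph carrying a hyperbolic measure. They also described the stationary measures of the associated random walk. We give a short, self-contained proof of both theorems. Minimal invariant families of intervals provide the strips. One contraction lemma, applied to the map and to its inverse, provides the dynamics in them. No entropy or invariance principle is used.

## 1. Statement and background

### Setting

Fix a strongly connected directed graph on $\{1,\dots,N\}$, with edges written $i\to j$. Let $\sigma$ be the shift on the space $\Sigma$ of bi-infinite paths. Let $\nu$ be the stationary Markov measure with transition probabilities $\pi_{ij}$, positive exactly on the edges, and stationary vector $(p_i)$. It is ergodic and has full support. There is also $q\in(0,1)$ such that:

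**(Q)** Prolonging a path by one edge, at either end, multiplies the measure of its cylinder by at least $q$.

Indeed, the factors are $\pi_{ij}$ and $p_i\pi_{ij}/p_j$.

Let $I=[0,1]$, and let $f_1,\dots,f_N:I\to(0,1)$ be $C^1$ maps with positive derivative. The *step skew product* on $\Sigma\times I$ is
$$F(\omega,x)=(\sigma\omega,f_{\omega_0}(x)).$$
The associated *random walk* on $\mathcal I=\{1,\dots,N\}\times I$ jumps from $(i,x)$ to $(j,f_i(x))$ with probability $\pi_{ij}$. A probability measure $\mu=(\mu_i)$ on $\mathcal I$ is *stationary* if $\mu_j=\sum_i\pi_{ij}(f_i)_*\mu_i$ for all $j$. The *ergodic* stationary measures are the extreme ones.

A path $w=(w_0,\dots,w_n)$ of length $n\ge0$ defines $f_w=f_{w_{n-1}}\circ\dots\circ f_{w_0}$, regarded as a map from $\{w_0\}\times I$ to $\{w_n\}\times I$. This map is a *simple transition* if the vertices of $w$ are distinct. It is a *simple return* if $w$ is a simple cycle, that is, $n\geq1$ and $w_0=w_n$ is the only repetition. A fixed point is *attracting* if the derivative there is less than 1, and *repelling* if it is greater than 1.

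The genericity conditions are as follows.

- **(G1)** Every fixed point of a simple return is attracting or repelling.
- **(G2)** No simple transition takes an attracting fixed point of a simple return to a repelling fixed point of a simple return.
- **(G3)** There is no $a\in I^N$ with $f_i(a_i)=a_j$ for all edges $i\to j$.

Allowing transitions of length zero in (G2) adds no restriction. If a point is attracting for one simple cycle and repelling for another, one of the two cycles has length at least two. An edge of that cycle then gives a violation of length one.

A *box* $B=[a,b]\subset\mathcal I$ consists of one nonempty interval $B_i=[a_i,b_i]$ for each vertex $i$. It is *nondegenerate* if $a_i<b_i$ for all $i$. Its *strip* is
$$S(B)=\{(\omega,x):x\in B_{\omega_0}\}.$$
The box and its strip are called

- *invariant* if $f_i(B_i)\subset B_j$ for all $i\to j$;
- *trapping* if $f_i(B_i)\subset(a_j,b_j)$ for all $i\to j$;
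- *inverse trapping* if $f_i((a_i,b_i))\supset B_j$ for all $i\to j$.

In the last case $F^{-1}$ is defined on the strip and maps it into its interior. For subsets of $\mathcal I$ or of $\Sigma\times I$, the sign $<$ means "strictly below in every fibre".

A *continuous bony graph* is a closed subset of $\Sigma\times I$ whose fibres are nonempty intervals, depend upper semicontinuously on $\omega$, and are single points for $\nu$-almost every $\omega$.

### The theorems

**Theorem A** ([KV, Theorem 2.15]). *Assume (G1)–(G3). There are trapping boxes $D^1<\dots<D^r$ such that the closed gaps $E^1,\dots,E^{r-1}$ between them are inverse trapping and the following holds. Let $(S,T)$ be any of the pairs $(S(D^s),F)$ or $(S(E^s),F^{-1})$. Put $\Lambda=\bigcap_{n\ge0}T^nS$. Call this set the attractor $A_s$ in the first case and the repeller $R_s$ in the second.*

1. *The strips cover $\Sigma\times I$.*
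2. *$\Lambda$ is a continuous bony graph.*
3. *The lift $m$ of $\nu$ to $\Lambda$ is ergodic, and is the only invariant measure on $S$ that projects to $\nu$. It is physical for $T$: for almost every $\omega$ and every $x$ with $(\omega,x)\in S$,*
$$\frac1n\sum_{l<n}\delta_{T^l(\omega,x)}\to m\quad\text{weakly}.$$
4. *The set $\Omega\subset\Sigma$ over which the fibre of $\Lambda$ is a point is invariant, residual and of full measure. The projection to $\Sigma$ is a topological conjugacy between $T$ on the part of $\Lambda$ over $\Omega$ and the base map on $\Omega$.*
5. *The exponent $\int\log f'_{\omega_0}(x)\,dm$ is negative for attractors and positive for repellers.*
6. *$A_1<R_1<A_2<\dots<R_{r-1}<A_r$.*

For repellers, physicality necessarily refers to $F^{-1}$, since almost every forward orbit leaves the strip.

**Theorem B** ([KV, Theorem 4.8]). *Assume (G1)–(G3).*

1. *The walk has exactly $r$ ergodic stationary measures $\mu^1,\dots,\mu^r$.*
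2. *Their supports lie in the disjoint, ordered trapping boxes $D^1<\dots<D^r$, respectively.*
3. *Each of the points $\min\operatorname{supp}\mu^s_i$ and $\max\operatorname{supp}\mu^s_i$ is the image of an attracting fixed point of a simple return under a simple transition.*
4. *The exponents $\sum_i\int\log f_i'\,d\mu^s_i$ are negative.*

**Proposition C.** *If the graph is not a single cycle, then (G1)–(G3) define a $C^1$-open and dense set of tuples $(f_1,\dots,f_N)$.*

Kleptsyn and Volk assume that the graph is primitive. The only primitive graph excluded by Proposition C has $N=1$. There (G3) never holds, and the conclusion of Theorem A is the elementary description of one increasing map with hyperbolic fixed points.

### Earlier proofs

The proof in [KV] starts from an ergodic stationary measure. It locates the ends of the support using the random ergodic theorem and a surgery on words. It builds trapping neighbourhoods by iterating a set-valued map, and obtains bony graphs by a Fubini argument of Kudryashov [Ku]. For the exponents, it proves a Markov version of Baxendale's theorem [Ba], using relative entropy and vanishing smooth noise. For the repellers, it extends the maps to a circle and studies the stationary measures of the inverse walk. The extensions in [GH] and [GO] build on [KV].

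Parts of the result have other proofs. Díaz and Matias [DM] assume a splitting condition of Dubins–Freedman type [DF]. They deduce uniqueness of the stationary measure and, when the transition matrix has a positive row, exponential synchronization. Malicet [Ma] obtains exponential contraction for independent compositions from an invariance principle. Barrientos, Malicet, Nakamura, Nakano and Toyokawa [BMNNT] obtain negative exponents and finitely many physical measures under (G3) alone. They use a Markovian invariance principle and the theory of mostly contracting random maps. These results do not supply the strict trapping strips, the repellers or Theorem B(3).

### What is new

The theorems are due to Kleptsyn and Volk. Our contribution is a proof of the full statements with three simplifications.

- **The strips are constructed without measures.** One first-order perturbation of a minimal invariant box gives both the trapping neighbourhoods and Theorem B(3).
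- **Attractors and repellers are covered by the same lemma.** No circle extension or stationary measure of the inverse walk is needed.
- **The sign of the exponent comes from the mean value theorem.** It is read off from the estimate that gives the bony graph, so the Baxendale step disappears.

We also drop aperiodicity and half of the second genericity condition of [KV], which forbids transitions from repelling to attracting points as well.

Several ingredients are borrowed. Step 2 below is the Fubini argument of [Ku] and [KV] with its exponential rate retained, as in [DM]. The use of invariant intervals and splitting is in the spirit of [DF]. The relation between contraction rates and Lyapunov exponents appears in [Ma, §3.1]. Lemma 3 is the standard potential construction from shortest-path theory.

The only substantial results we quote are Birkhoff's ergodic theorem and, for Proposition C, Sard's theorem for $C^1$ functions of one variable.

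## 2. The contraction lemma

In this section the maps may depend on an edge, so that the lemma also applies after reversing time. Compositions along paths are denoted by $g_w$, and $|J|$ is the length of an interval $J$.

**Lemma 1.** *Let $B$ be a nondegenerate box. For each edge $i\to j$, let $g_{ij}:B_i\to B_j$ be $C^1$ with positive derivative. On $S=S(B)$ define*
$$T(\omega,x)=(\sigma\omega,g_{\omega_0\omega_1}(x)),\qquad T^n(\omega,x)=(\sigma^n\omega,g^n_\omega(x)).$$
*Assume:*

**(H)** *There is no box $K\subset B$ with $g_{ij}(K_i)\supset K_j$ for all $i\to j$.*

*Then statements (2)–(4) of Theorem A hold for $(S,T)$. Moreover, there are $C>0$ and $0<\theta<\rho<1$ such that:*

- *(a) $\nu\{\omega:(\omega,x)\in T^nS\}\le C\theta^n$ for all $x\in I$ and $n\geq0$;*
- *(b) for almost every $\omega$, we have $|g_\omega^n(B_{\omega_0})|\le\rho^n$ for all large $n$;*
- *(c) for almost every $\omega$, the functions $\frac1n\log(g^n_\omega)'$ converge uniformly on $B_{\omega_0}$ to $\lambda=\int\log g'_{\omega_0\omega_1}(x)\,dm$, and $\lambda<0$.*

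*Proof.* **Step 1: every point is missed by some image.** Let $K_j$ be the intersection of the intervals $g_w(B_{w_0})$ over all paths $w$ ending at $j$. It is empty or a compact interval. Since $g_{ij}$ is injective, it commutes with intersections, so $g_{ij}(K_i)\supset K_j$ for every edge. If one $K_j$ were nonempty, all would be by strong connectivity, contradicting (H).

So every $K_j$ is empty. By compactness, finitely many paths already give an empty intersection. Prolonging a path backwards only shrinks its image, so we may take all these paths to have the same length $k\ge1$. Thus:

$(*)$ For each $j$ and $y\in B_j$, some path $w$ of length $k$ ending at $j$ has $y\notin g_w(B_{w_0})$.

**Step 2: the images are exponentially short.** The fibre of $T^nS$ over $\omega$ is the interval
$$J_n(\omega)=g_{(\omega_{-n},\dots,\omega_0)}(B_{\omega_{-n}}).$$
These intervals decrease with $n$. Fix $x\in I$. The event $\{x\in J_n\}$ is a disjoint union of cylinders in the coordinates $-n,\dots,0$. On each such cylinder, $x$ has a unique preimage $y\in B_{\omega_{-n}}$.

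Prepend the path that $(*)$ provides for $y$. This gives a subcylinder on which $x\notin J_{n+k}$. By (Q), its relative measure is at least $q^k$. Hence
$$\nu\{x\in J_{n+k}\}\le(1-q^k)\,\nu\{x\in J_n\}.$$
This proves (a), with $\theta=(1-q^k)^{1/k}$ and $C=\theta^{-k}$. Integrating (a) over $x$ gives
$$\int|J_n|\,d\nu\le C\theta^n.\tag{1}$$

Fix $\rho\in(\theta,1)$. We have $g^n_\omega(B_{\omega_0})=J_n(\sigma^n\omega)$, and $\nu$ is shift invariant. By (1), the sum $\sum_n\rho^{-n}|g_\omega^n(B_{\omega_0})|$ has finite integral. It is therefore finite almost everywhere, which proves (b).

**Step 3: the graph.** The set $\Lambda=\bigcap_nT^nS$ is compact, so its fibres $\Lambda_\omega=\bigcap_nJ_n(\omega)$ are upper semicontinuous. They are nonempty intervals, and by (1) almost all are points. This is A(2).

By semicontinuity, $\Omega=\bigcap_{l\ge1}\{\omega:|\Lambda_\omega|<1/l\}$ is a $G_\delta$ set, and the function $\varphi$ defined by $\Lambda_\omega=\{\varphi(\omega)\}$ is continuous on $\Omega$. The set $\Omega$ is dense because $\nu$ has full support. Since $T$ is injective, $T\Lambda=\Lambda$, so $T$ maps the fibre $\Lambda_\omega$ bijectively onto $\Lambda_{\sigma\omega}$. Hence $\Omega$ and the graph of $\varphi$ are invariant. This is A(4).

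It follows that the lift $m$ of $\nu$ is invariant and ergodic. Any invariant probability on $S$ gives full mass to each $T^nS$, hence to $\Lambda$. If it projects to $\nu$, it therefore equals $m$.

**Step 4: averages and the exponent.** Apply Birkhoff's theorem for $m$ to a countable dense subset of $C(S)$. For almost every $\omega$, the averages of every $\psi\in C(S)$ along the orbit of $(\omega,\varphi(\omega))$ then converge to $\int\psi\,dm$. By (b) and the uniform continuity of $\psi$,
$$\frac1n\sum_{l<n}\psi(T^l(\omega,x))\longrightarrow\int\psi\,dm\qquad\text{uniformly in }x\in B_{\omega_0}.$$
This completes A(3).

Taking $\psi(\omega,x)=\log g'_{\omega_0\omega_1}(x)$ gives the convergence in (c). By the mean value theorem and (b), for large $n$ there is $x_n\in B_{\omega_0}$ with
$$(g^n_\omega)'(x_n)\le\rho^n/|B_{\omega_0}|.$$
Since the convergence is uniform, $\lambda\le\log\rho<0$. ∎

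## 3. Minimal boxes

We return to the maps $f_i$. A box $[a,b]$ is invariant exactly when
$$f_i(a_i)\ge a_j\quad\text{and}\quad f_i(b_i)\le b_j\qquad\text{for all }i\to j.\tag{2}$$
It is trapping when these inequalities are strict, and inverse trapping when the opposite strict inequalities hold. Call an invariant box *minimal* if it contains no other invariant box.

**Lemma 2.** *Assume (G3). Every invariant box is nondegenerate and contains a minimal box. There are finitely many minimal boxes, and they can be numbered so that $M^1<\dots<M^r$.*

*Proof.* Let $B$ be invariant. If $B_j$ is a point and $i\to j$, then $B_i$ is a point by injectivity. By strong connectivity all the $B_i$ are then points, contradicting (G3).

By (2), the invariant boxes inside $B$ form a compact set in the coordinates $(a,b)$. One of least total length is minimal. In particular minimal boxes exist, since $\mathcal I$ is invariant.

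Let $M$ and $M'$ be minimal. If they meet over $i$ and $i\to j$, then they meet over $j$. So if they meet at all, their intersection is an invariant box, and $M=M'$. If they are disjoint, then $M_i<M_i'$ implies $M_j<M_j'$ for $i\to j$, because $f_i$ is increasing. Hence their order is the same over all vertices.

Finally, an infinite sequence of distinct minimal boxes would have total lengths tending to zero, by disjointness. A subsequence would converge to a degenerate invariant box, which is impossible. ∎

**Lemma 3.** *Let the edges of a finite directed graph carry weights $c_{ij}>0$ whose product along every simple cycle is less than 1. Then there are $v_i>0$ with $c_{ij}v_i<v_j$ on every edge. The same holds with both inequalities reversed.*

*Proof.* Choose $t>1$ so that the weights $tc_{ij}$ still have product less than 1 along simple cycles. Let $v_j$ be the largest product of these new weights along a path ending at $j$, where a path of length zero has product 1. The maximum exists because deleting a simple cycle increases the product. Then $tc_{ij}v_i\le v_j$. For the reversed statement, apply this to the weights $1/c_{ij}$ and invert the $v_i$. ∎

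**Lemma 4.** *Assume (G1)–(G3), and let $M=[a,b]$ be minimal.*

- *(i) Each $a_j$ and each $b_j$ is the image of an attracting fixed point of a simple return under a simple transition.*
- *(ii) There are trapping boxes containing $M$ and arbitrarily close to it.*

*Proof.* We treat the lower endpoints. The upper ones are symmetric, under $x\mapsto1-x$.

Call an edge $i\to j$ *tight* if $f_i(a_i)=a_j$, and give it the weight $f_i'(a_i)$. On every other edge $f_i(a_i)>a_j$, and this persists under small changes of $a$.

A simple cycle of tight edges through $i$ defines a simple return fixing $a_i$. Its derivative there is the product of the weights. By (G1), each such cycle is attracting or repelling.

(i) Let $V$ be the set of vertices that cannot be reached from an attracting tight cycle by a tight path, possibly of length zero. No tight edge enters $V$ from outside, and every tight simple cycle within $V$ is repelling. Lemma 3 gives $v_i>0$ for $i\in V$ such that
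$$f_i'(a_i)v_i>v_j\qquad\text{on tight edges within }V.$$
Put $v_i=0$ outside $V$. We claim that, for small $\varepsilon>0$,
$$f_i(a_i+\varepsilon v_i)\ge a_j+\varepsilon v_j\qquad\text{for all }i\to j.$$
For non-tight edges this follows from continuity. For tight edges with $j\notin V$ it follows from monotonicity. For tight edges with $j\in V$ we also have $i\in V$, and it follows from the derivative inequality.

Since $M$ is nondegenerate, $[a+\varepsilon v,b]$ is an invariant box inside $M$. Minimality forces $V=\varnothing$. So every vertex is reached from an attracting tight cycle by a tight path, and a shortest such path is simple. This proves (i).

(ii) By (i) and (G2), no tight simple cycle is repelling. Lemma 3 now gives $u_i>0$, for all $i$, with $f_i'(a_i)u_i<u_j$ on every tight edge. By (i), each $a_i$ lies in $(0,1)$. For small $\varepsilon>0$ we therefore have
$$f_i(a_i-\varepsilon u_i)>a_j-\varepsilon u_j\qquad\text{for all }i\to j,$$
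by differentiation on tight edges and by continuity on the others. Together with the symmetric change of $b$, this gives the required trapping boxes. ∎

## 4. Proofs of the theorems

### Proof of Theorem A

By Lemmas 2 and 4, choose trapping boxes $D^1<\dots<D^r$ with $M^s\subset D^s$. Move the lower endpoints of $D^1$ to $0$ and the upper endpoints of $D^r$ to $1$. The boxes remain trapping because $f_i(I)\subset(0,1)$.

The gap $E^s$ runs from the upper endpoints of $D^s$ to the lower endpoints of $D^{s+1}$. The strict inequalities (2) for those endpoints say exactly that $E^s$ is inverse trapping. The strips cover $\Sigma\times I$, which is A(1). Each $\Lambda$ lies strictly between the boundaries of its strip, which gives A(6). It remains to verify (H) in each strip.

*Trapping strips.* Take $B=D^s=[a,b]$ and $g_{ij}=f_i$. Suppose that $K=[c,d]\subset B$ violates (H). Then $f_i(c_i)\le c_j$ and $f_i(d_i)\ge d_j$ on all edges. By (2), both $[a,c]$ and $[d,b]$ are invariant. Both must contain $M^s$, the only minimal box in $D^s$. This is impossible, because $M^s$ is nondegenerate and $c_i\le d_i$.

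*Gaps.* Take $B=E^s$. Reverse the graph, and put the map $g_{ji}=f_i^{-1}:B_j\to B_i$ on the reversed edge $j\to i$. The reflection $(\omega_n)\mapsto(\omega_{-n})$ turns $F^{-1}$ on $S(B)$ into the map $T$ of Lemma 1. It turns $\nu$ into a Markov measure on the reversed graph, again satisfying (Q). A box $K\subset B$ violating (H) would satisfy $f_i(K_i)\subset K_j$ on all original edges. It would then contain a minimal box, and $E^s$ contains none.

Lemma 1 now gives A(2)–A(4) for every strip. Here we use that a measure carried by a gap strip is $F$-invariant if and only if it is $F^{-1}$-invariant. Part (c) gives A(5), since passing from $F^{-1}$ to $F$ changes the sign of the exponent. ∎

### Proof of Theorem B

Let $\mu^s$ be the image of the measure $m$ on $A_s$ under $(\omega,x)\mapsto(\omega_0,x)$. It is supported in $D^s$, and its exponent is negative by A(5). Let
$$P\psi(i,x)=\sum_j\pi_{ij}\,\psi(j,f_i(x))$$
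be the transition operator of the walk. The walk started at $(i,x)$ is the image in $\mathcal I$ of the orbit $F^n(\omega,x)$, where $\omega$ has law $\nu(\,\cdot\mid\omega_0=i)$. So A(3) and bounded convergence give
$$\frac1n\sum_{l<n}P^l\psi(z)\longrightarrow\int\psi\,d\mu^s\qquad\text{for all }z\in D^s,\ \psi\in C(\mathcal I).\tag{3}$$
Replacing $\psi$ by $P\psi$ does not change the limit on the left. Hence $\mu^s$ is stationary.

For a gap strip $S$ and $T=F^{-1}$, the set $T^nS$ consists of the points that $F^n$ maps into $S$. By Lemma 1(a), the probability that the walk lies in a gap at time $n$ therefore tends to zero, uniformly in the starting point. So any stationary measure $\mu$ gives the gaps zero mass. Integrating (3) against $\mu$ gives
$$\mu=\sum_s\mu(D^s)\,\mu^s.$$
The $\mu^s$ have disjoint supports, so they are exactly the extreme stationary measures. This proves B(1), B(2) and B(4).

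Taking $z\in M^s$ in (3) shows that $\operatorname{supp}\mu^s\subset M^s$. Each $\mu_i^s$ has mass $p_i>0$, and stationarity gives $f_i(\operatorname{supp}\mu_i^s)\subset\operatorname{supp}\mu^s_j$ for $i\to j$. The convex hulls of these supports thus form an invariant box inside $M^s$. By minimality this box is $M^s$, and Lemma 4(i) gives B(3). ∎

## 5. Proof of Proposition C

*Openness.* Consider a $C^1$-convergent sequence of tuples, each violating one of the conditions. After passing to a subsequence, the violated condition and the paths involved are fixed, and the points involved converge. A violation of (G1) or (G3) passes to the limit. A violation of (G2) becomes a violation of (G1) or (G2). Hence (G1) and (G2) together define an open set, and so do all three conditions.

*Density of (G1) and (G2).* Replace every $f_i$ by $f_i+t$, with $t$ in a small open interval around $0$, and write $f_w^t$ for the compositions. For paths of positive length, $\partial_tf_w^t\ge1$. For a simple cycle $w$, the solutions of $f_w^t(x)=x$ therefore form the graph of a $C^1$ function $t=\tau_w(x)$ on an open subset of $(0,1)$, and
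$$\tau_w'=\frac{1-\partial_xf_w^t}{\partial_tf_w^t}.$$
By Sard's theorem, the critical values of the finitely many functions $\tau_w$ form a null set. So (G1) holds for almost every $t$.

Near such a $t$, the fixed points of simple returns form finitely many branches. By the formula for $\tau_w'$, an attracting branch $x(t)$ strictly increases and a repelling branch $y(t)$ strictly decreases. For any simple path $u$, the function $f_u^t(x(t))-y(t)$ is thus strictly increasing and vanishes at most once. Avoiding finitely many values of $t$ gives (G2).

*Density of (G3).* Assume (G1) and (G2). Since the graph is not a cycle, some vertex $j$ has two predecessors. A shortest cycle $w$ from $j$ to $j$ contains only one predecessor of $j$. Let $k$ be another, and let $u$ be a simple path from $j$ to $k$. Neither $f_w$ nor $f_u$ involves $f_k$. A violation of (G3) requires
$$f_w(a_j)=a_j,\qquad f_k(f_u(a_j))=a_j.$$
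By (G1), the first equation has finitely many solutions. Adding a suitable arbitrarily small constant to $f_k$ makes the second fail for all of them. By openness, (G1) and (G2) persist. ∎

## 6. Complements

The first two complements are further assertions of [KV]. They follow directly from the proof above.

**Orbits between an attractor and a repeller.** Consider the region strictly between $A_s$ and $R_s$. The map $F$ takes it bijectively onto itself, and it lies in $S(D^s)\cup S(E^s)$. A point of this region is not in $R_s$, so some forward iterate lies in $S(D^s)$. It is not in $A_s$, so some backward iterate lies in $S(E^s)$. By Lemma 1(b), for almost every $\omega$, all such points over $\omega$ approach $A_s$ in forward time and $R_s$ in backward time, exponentially fast. The same argument applies between $R_s$ and $A_{s+1}$.

**The sharp bound on the number of attractors.** Let $w$ be a closed path of positive length. The function $f_w(x)-x$ is positive at the lower end of each $D^s_{w_0}$ and negative at the upper end. So if $f_w$ has finitely many fixed points, at least $r$ of them are topologically attracting.

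This bound is attained, as sketched in [KV]. By Lemma 1(c) and shift invariance, with probability tending to 1 the path $w=(\omega_0,\dots,\omega_n)$ satisfies
$$f_w'<1\text{ on every }D^s_{w_0},\qquad (f_w^{-1})'<1\text{ on every }E^s_{w_n}.$$
By ergodicity, the Cesàro means of $\nu\{\omega_0=\omega_n\}$ tend to $\sum_ip_i^2>0$. Hence some such path is closed. Its map has exactly $2r-1$ fixed points, of which $r$ are attracting and $r-1$ are repelling.

**Without (G1) and (G2).** In the proofs of Theorems A and B, these conditions enter only through Lemma 4. Under (G3) alone, take $D^s=M^s$ and extend the first and last boxes to $0$ and $1$. The gaps contain no minimal box, because minimal boxes are nondegenerate. Section 4 then gives A(1)–A(5), B(1), B(2) and B(4), with non-strict trapping inequalities. For increasing maps, this recovers the finiteness and negative-exponent conclusions of [BMNNT] without an invariance principle.

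## References

[Ba] P. H. Baxendale, *Lyapunov exponents and relative entropy for a stochastic flow of diffeomorphisms*, Probab. Theory Related Fields 81 (1989), 521–554.

[BMNNT] P. G. Barrientos, D. Malicet, F. Nakamura, Y. Nakano, H. Toyokawa, *Finitude of physical measures for Markovian random maps*, arXiv:2507.12736.

[DF] L. E. Dubins, D. A. Freedman, *Invariant probabilities for certain Markov processes*, Ann. Math. Statist. 37 (1966), 837–848.

[DM] L. J. Díaz, E. Matias, *Stability of the Markov operator and synchronization of Markovian random products*, Nonlinearity 31 (2018); arXiv:1707.06411.

[GH] M. Gharaei, A. J. Homburg, *Skew products of interval maps over subshifts*, J. Difference Equ. Appl. 22 (2016).

[GO] K. Gelfert, D. Oliveira, *Invariant multi-graphs in step skew-products*, arXiv:1807.08837.

[Ku] Yu. G. Kudryashov, *Bony attractors*, Funct. Anal. Appl. 44 (2010), 219–222.

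[KV] V. Kleptsyn, D. Volk, *Physical measures for nonlinear random walks on interval*, Mosc. Math. J. 14 (2014), 339–365; arXiv:1110.2117.

[Ma] D. Malicet, *Random walks on* $\mathrm{Homeo}(S^1)$, Comm. Math. Phys. 356 (2017); arXiv:1412.8618.
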